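\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\ep}{\mathbf{ep}}
\newcommand{\epbar}{\overline{\mathbf{ep}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fw}{\overrightarrow{r}}
\newcommand{\bw}{\overleftarrow{r}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{\bf Invariant States of Quantum Gibbs Samplers in One and Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A KMS state of a quantum spin system is invariant under every Lindblad
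evolution in standard detailed balance with its Hamiltonian. We prove the
converse in dimensions one and two, at every positive temperature, for all
bounded finite range interactions and all irreducible families of
quasi-local jump operators. No commutation, translation invariance or decay
of correlations is assumed. This is the quantum counterpart of the theorem
of Holley and Stroock on stochastic Ising models. In dimension $d\ge3$ the
same holds for states that are translation invariant in $d-2$ directions.
The proof rests on a local entropy production which measures the discrepancy
between forward and backward two-point vectors.
\end{abstract}

\section{Introduction}

This paper concerns an infinite quantum spin system coupled at every site to
a Markovian heat bath. When the jumps satisfy a quantum detailed balance
condition, all equilibrium (KMS) states are invariant. The problem is whether
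there are other invariant states. A finite irreducible system has none. An
infinite system could sustain a non equilibrium state by drawing free energy
from infinity, and for some classical spin systems on trees this does happen
\cite{LT}.

For classical spins on $\Z^d$, Holley \cite{Holley} excluded this possibility
for translation invariant measures. Holley and Stroock \cite{HS} excluded it
for all measures when $d\le2$, and Jahnel and K\"oppl \cite{JK} extended
their theorem to periodic orbits. Quantum dynamics of this kind have been
studied since \cite{MZ,Park}. Quasi-local ones, now called Gibbs samplers,
are available for arbitrary local Hamiltonians \cite{CKG,DLL}. They mix
rapidly at high temperature \cite{RFA}, have a uniform gap on chains
\cite{BC}, and contract relative entropy on each fixed finite system
\cite{GG}. The work closest to ours is that of Bergamaschi, Chen and Vazirani
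\cite{BCV}, who show that an almost invariant state of a \emph{finite} system
is almost in detailed balance. The restriction of an invariant state to a box
need not be almost invariant, since it exchanges free energy with the
outside. We know of no earlier result that identifies the invariant states
for non commuting interactions in two dimensions at low temperature, where
several phases may coexist.

We prove that for $d\le2$ the invariant states are exactly the KMS states
(Theorem \ref{th:main}). Moreover, every orbit spends asymptotically all of
its time near the set of KMS states. In higher dimension the same holds under
translation invariance in $d-2$ directions, which includes the quantum
version of Holley's theorem on invariant states.

Fagnola and Rebolledo \cite{FR} measure
deviation from equilibrium by an entropy production that compares a forward
and a backward two-point state, and they compute it from the action of the
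jump operators on the two sides of $\rho^{1/2}$. We make a similar comparison,
in their terminology, separately at each site. We use the free energy dissipation \cite{Spohn} in
place of their relative entropy, because it obeys a balance equation. It
equals the weighted energy of a path joining the backward vector to the
forward one.

The summation over scales then follows \cite{HS}. The new step is the bound
on the flux through the boundary of a box. Classically the flux at a site
with entropy production $e$ is $O(\sqrt e)$. Here the coherent part of the
generator leads to $\sqrt{e|\log e|}$, and in dimension two the argument
tolerates no higher power of the logarithm. On the other hand, the jumps have
infinite range, so a thick layer of sites contributes to the flux. We blur
the boundary with a depolarising noise and show that the contributions of
this layer are summable in the depth (Proposition \ref{prop:flux}).

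Section \ref{s:db} defines the evolutions. Two-point vectors are introduced
in Section \ref{s:two} and the local entropy production in Section
\ref{s:ep}. The main theorem is stated and proved in Section \ref{s:main},
and Section \ref{s:ex} contains examples. Locality estimates are proved in
the Appendix.

\section{Quantum detailed balance for spin systems}\label{s:db}

Let $\A$ be the $C^*$-algebra $\bigotimes_{x\in\Z^d}M_q(\mathbb C)$,
$q\ge2$, with tracial state $\tau$ and norms $\|a\|_p=\tau(|a|^p)^{1/p}$.
Elements of $\A_X$, with $X$ finite, are called \emph{local}. Distances refer
to the maximum norm, $\Lambda_{x,r}$ is the ball of centre $x$ and radius
$r$, and $\jb{r}=1+|r|$.

The Hamiltonian is the formal sum $H=\sum_x\Phi_x$, where
$\Phi_x=\Phi_x^*\in\A_{\Lambda_{x,R}}$ for a fixed $R$ and
$\sup_x\|\Phi_x\|<\infty$. The inverse temperature is absorbed in $H$. Let
$\alpha_t$ be the group generated by $\mi[H,\cdot\,]$. A state $\omega$ is a
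\emph{KMS state} if
\begin{equation}\label{eq:kms}
\omega(a\,\alpha_{\mi}(b))=\omega(ba)
\end{equation}
for all $a,b$ in a dense $\alpha$-invariant $*$-algebra of entire elements.
Then (\ref{eq:kms}) holds for all $a$ and all entire $b$. KMS states are
$\alpha$-invariant and form a non empty weakly$^*$ closed set $\mathcal K$
(\cite{BR}, Sections 5.3 and 6.2).

Let $\mathbb P_{x,r}$ be the $\tau$-preserving conditional expectation onto
$\A_{\Lambda_{x,r}}$ and put
\[
\|b\|_{x,k}=\|b\|+\sup_{r\ge0}\,\jb{r}^k\|b-\mathbb P_{x,r}b\|.
\]
These norms are submultiplicative up to a constant, and
\begin{equation}\label{eq:LR}
\|[H,b]\|_{x,k}\le C_k\|b\|_{x,k+d+2},\qquad
\|\alpha_t(b)\|_{x,k}\le C_k\jb{t}^k\|b\|_{x,k}.
\end{equation}
The first bound follows by telescoping in $r$. The second follows from the
Lieb-Robinson bound (see \cite{NSY}): if $b\in\A_{\Lambda_{x,r}}$, then
$\alpha_t(b)$ is within $C\jb{r}^d e^{v|t|-r'}\|b\|$ of
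$\A_{\Lambda_{x,r+r'}}$.

Let $J$ be a separable metric space, for instance a finite set, with a
probability measure $dj$ of full support. Let
$\Sigma=\{z=t+\mi u:|u|<1/4\}$. The letters $t,u$ always denote the real and
imaginary parts of $z$.

\begin{definition}
A \emph{Gibbs sampler} is given by jump operators $L_{x,j}\in\A$,
$x\in\Z^d$, norm continuous in $j\in J$, with the following properties.
\begin{itemize}
\item[{\bf(QL)}] $\sup_{x,j}\|L_{x,j}\|_{x,k}<\infty$ for every $k$.
\item[{\bf(DB)}] There is a bounded continuous
$V_{x,j}:\overline\Sigma\to\A$, holomorphic in $\Sigma$, with
$V_{x,j}(t+\mi/4)=\alpha_t(L_{x,j})$ and
$V_{x,j}(t-\mi/4)=\alpha_t(L_{x,j}^*)$.
\item[{\bf(IR)}] The elements $\alpha_t(L_{x,j})$ generate the unital
$C^*$-algebra $\A$.
\end{itemize}
Its generator is $\Ll=\sum_x\Ll_x$, where $\Ll_x=\int_J\Ll_{x,j}\,dj$ and,
with $L=L_{x,j}$,
\begin{equation}\label{eq:gen}
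\Ll_{x,j}(a)=\mi[B,a]+\tfrac12L^*[a,L]+\tfrac12[L^*,a]L,\qquad
B=\mathrm{p.v.}\!\int_{\mathbb R}\frac{\alpha_t(L^*L)}{\sinh2\pi t}\,dt .
\end{equation}
\end{definition}

For a finite system with Gibbs density $\sigma$, (DB) is the standard
detailed balance relation $\sigma^{1/2}L^*=L\sigma^{1/2}$, and $B$ is the
Hamiltonian term that makes the generator KMS-symmetric \cite{FU,CKG,DLL}.
We omit the indices $x,j$ when no confusion arises.

By the Poisson formula for the strip, $V(z)$ is an average of its boundary
values against a probability measure with exponential tails around $t$. Thus
$V(z+t')=\alpha_{t'}(V(z))$ for real $t'$, $V(z)^*=V(\bar z)$ and
$V'=\mi[H,V]$. Moreover, (\ref{eq:LR}) gives
\begin{equation}\label{eq:Vloc}
\|V(z)\|_{x,k}+\|[H,V(z)]\|_{x,k}\le C_k\jb{t}^{k+d+2},\qquad
\|B\|_{x,k}\le C_k .
\end{equation}
In particular $\sum_x\Ll_x(a)$ converges in norm for local $a$, and
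(\ref{eq:gen}) defines $\Ll_x(H)$, with $\|\Ll_x(H)\|_{x,k}\le C_k$.

An \emph{orbit} is a weakly$^*$ continuous family of states
$(\omega_t)_{t\ge0}$ such that $\frac{d}{dt}\omega_t(a)=\omega_t(\Ll(a))$ for
local $a$. A state is \emph{invariant} if it is a constant orbit. Every state
is the starting point of an orbit, by the Arzel\`a-Ascoli theorem applied to
the semigroups generated by finite sums of the $\Ll_x$. Uniqueness of the
orbit will not be needed.

Replace $L$ by $\int\phi(t)\alpha_t(L)dt$, with $\phi$ a centred Gaussian
density. This preserves (QL) and (DB), and makes $V$ entire and bounded on
horizontal strips. As the variance tends to zero, the new $L$, $B$, $V(z)$,
$[H,V(z)]$, $z\in\Sigma$, converge boundedly to the original ones. We call
this procedure \emph{smoothing}. The kernel in the next lemma is that of
Park's Dirichlet forms \cite{Park}.

\begin{lemma}\label{lem:cosh}
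If $V$ is entire and bounded on horizontal strips, then
\begin{equation}\label{eq:cosh}
\Ll_{x,j}(a)=\int_{\mathbb R}
\frac{[V(t),a]\,V(t+\mi/2)-V(t-\mi/2)\,[V(t),a]}{\cosh2\pi t}\,dt .
\end{equation}
For every Gibbs sampler, all KMS states are invariant.
\end{lemma}

\begin{proof}
Let $F$ be entire and bounded on horizontal strips. The residue theorem,
applied to $F(z)/\sinh2\pi z$, gives
\[
\int\frac{F(t\pm\mi/4)}{\cosh2\pi t}\,dt
=\frac12F(0)\pm\mi\,\mathrm{p.v.}\!\int\frac{F(t)}{\sinh2\pi t}\,dt .
\]
With $F(z)=V(z-\mi/4)aV(z+\mi/4)$, the two terms of (\ref{eq:cosh}) having
$a$ in the middle add up to $L^*aL$. With $F(z)=V(z-\mi/4)V(z+\mi/4)$, the
other two are $-a(\frac12L^*L+\mi B)$ and $-(\frac12L^*L-\mi B)a$. This
proves (\ref{eq:cosh}). A KMS state annihilates the integrand, by
(\ref{eq:kms}) with $b=V(t-\mi/2)$. The general case follows by smoothing.
\end{proof}

\section{Forward and backward two-point vectors}\label{s:two}

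A \emph{density} is a positive invertible local element $\rho$ with
$\tau(\rho)=1$. The two-point state of \cite{FR} is the vector state of
$\rho^{1/2}$ for the left and right actions of $\A$. In the version without
reversing operation, the jumps act on it through the following vectors.

\begin{definition}
The \emph{forward} and \emph{backward two-point vectors} of $\rho$ are
\[
\fw_{x,j}(t)=\alpha_t(L_{x,j})\,\rho^{1/2},\qquad
\bw_{x,j}(t)=\rho^{1/2}\alpha_t(L_{x,j}^*).
\]
The \emph{imbalance} of $\rho$ at $x$ is
\[
\beta_x(\rho)=\int_J dj\int_{\mathbb R}
\frac{\|\fw_{x,j}(t)-\bw_{x,j}(t)\|_2}{\cosh2\pi t}\,dt .
\]
\end{definition}

\begin{proposition}\label{prop:kms}
Let $\rho_k$ be densities such that $\tau(\rho_k\,\cdot\,)\to\omega$
weakly$^*$ and $\beta_x(\rho_k)\to0$ for every $x$. Then
$\omega\in\mathcal K$.
\end{proposition}

\begin{proof}
The functions
$(j,t)\mapsto\|\alpha_t(L)\rho_k^{1/2}-\rho_k^{1/2}\alpha_t(L^*)\|_2$ are
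uniformly bounded and equicontinuous. Since $dj$ has full support, they tend
to zero pointwise. Consider the entire elements
\[
b=\int e^{-c(t-\zeta)^2}\alpha_t(L_{x,j}^*)\,dt,
\qquad c>0,\ \zeta\in\mathbb C .
\]
Each $\alpha_z(b)$ has the same form. By (DB) and a shift of contour,
$\alpha_{\mi/2}(b)=\int e^{-c(t-\zeta)^2}\alpha_t(L_{x,j})dt$. Hence $b^*$
also has the same form, and
\begin{equation}\label{eq:inter}
\|\rho_k^{1/2}b-\alpha_{\mi/2}(b)\rho_k^{1/2}\|_2\to0 .
\end{equation}
The unital algebra $\mathcal B$ generated by these elements is a $*$-algebra,
invariant under all $\alpha_z$ and dense by (IR). Property (\ref{eq:inter})
passes to sums and products, so it holds on $\mathcal B$. Using it twice we
find $\|\rho_kb-\alpha_{\mi}(b)\rho_k\|_1\to0$, which gives (\ref{eq:kms}).
\end{proof}

For $|u|\le1/4$ and $X,Y\in\A$ put
\[
\langle X,Y\rangle_{\rho,u}=\tau(X^*\rho^{1/2-2u}Y\rho^{1/2+2u}).
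\]
H\"older's inequality gives $\|X\|_{\rho,u}\le\|X\|$. The backward and
forward vectors are the endpoints $u=\mp1/4$ of the path
$r(z)=\rho^{1/4-u}V(z)\rho^{1/4+u}$. With $K=\log\rho+H$, its velocity is
\begin{equation}\label{eq:velocity}
\partial_ur(z)=-\rho^{1/4-u}[K,V(z)]\rho^{1/4+u},\qquad
\|\partial_ur(z)\|_2=\|[K,V(z)]\|_{\rho,u}.
\end{equation}

We shall use Lieb's theorem \cite{Lieb}: for $0\le\theta\le1$, the function
$\rho\mapsto\tau(X^*\rho^\theta X\rho^{1-\theta})$ is concave. It extends
from local $X$ to all $X\in\A$ by continuity.

\section{Local entropy production}\label{s:ep}

\begin{definition}
The \emph{entropy production} of a density $\rho$ at the site $x$ is
\[
\ep_x(\rho)=-\tau\big(\rho\,\Ll_x(\log\rho+H)\big).
\]
\end{definition}

The term $\mi[B,\log\rho]$ does not contribute. Therefore
\begin{equation}\label{eq:split}
\ep_x(\rho)=\int_JS_{L_{x,j}}(\rho)\,dj-\tau(\rho\,\Ll_x(H)),\qquad
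S_L(\rho)=\tau\big((L^*L\rho-L\rho L^*)\log\rho\big).
\end{equation}
The function $S_L$ is the limit of
$\theta^{-1}\tau(L\rho L^*-L\rho^{1-\theta}L^*\rho^\theta)$ as
$\theta\downarrow0$, so it is convex by Lieb's theorem.

For the sampler of \cite{CKG} on a finite system, an integral representation
of the type (\ref{eq:ep}) below was found in \cite{BCV}.

\begin{proposition}\label{prop:formula}
For every density $\rho$ and every self-adjoint local $a$,
\begin{equation}\label{eq:bilinear}
-\tau(\rho\,\Ll_x(a))=2\int_Jdj\int_\Sigma
\frac{\langle[a,V(z)],[K,V(z)]\rangle_{\rho,u}}{\cosh2\pi\bar z}\,dt\,du .
\end{equation}
Consequently $\ep_x(\rho)\ge0$, and more precisely
\begin{equation}\label{eq:ep}
\ep_x(\rho)=2\int_Jdj\int_\Sigma g(z)\,\|\partial_ur(z)\|_2^2\,dt\,du,\qquad
g(z)=\frac{\cosh2\pi t\,\cos2\pi u}{|\cosh2\pi z|^2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $1/|\cosh2\pi z|$ is integrable on $\Sigma$, so by smoothing we
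may assume (\ref{eq:cosh}). It shows that
\[
-\tau(\rho\,\Ll_{x,j}(a))=\int
\frac{\tau\big((\rho V(t-\mi/2)-V(t+\mi/2)\rho)\,[V(t),a]\big)}
{\cosh2\pi t}\,dt .
\]
Differentiating $\rho^{1/2-2u}V(t+2\mi u)\rho^{1/2+2u}$ in $u$ we obtain
\[
\rho V(t-\mi/2)-V(t+\mi/2)\rho
=2\int_{-1/4}^{1/4}\rho^{1/2-2u}[K,V(t+2\mi u)]\rho^{1/2+2u}\,du .
\]
Insert this and, for fixed $|u|<1/4$, shift $t$ to $t-\mi u$. No pole is
crossed, and $[V(\bar z),a]=[a,V(z)]^*$. This proves (\ref{eq:bilinear}).
Now take $a=\log\rho+\sum_{|y|\le n}\Phi_y$ and let $n\to\infty$, using
(\ref{eq:Vloc}) for dominated convergence. The left-hand side is real and
$g=\mathrm{Re}(1/\cosh2\pi\bar z)$, so (\ref{eq:ep}) follows.
\end{proof}

Define the size of the gradient of $a$ at $x$ by
\[
\Gamma_x(a,\rho)^2=\sup_{|u|<1/4}\int_Jdj\int_{\mathbb R}
\frac{\|[a,V(t+\mi u)]\|_{\rho,u}^2}{\cosh2\pi t}\,dt .
\]

\begin{corollary}\label{cor:cs}
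Let $0<\delta<1/8$ and suppose that $\|[K,V_{x,j}(z)]\|\le M\jb{t}^k$ for all
$j,z$. Then
\begin{equation}\label{eq:imb}
\beta_x(\rho)\le C_k\Big(\sqrt{\ep_x(\rho)|\log\delta|}+M\delta\Big).
\end{equation}
If $a$ is local and self-adjoint and also $\|[a,V_{x,j}(z)]\|\le M\jb{t}^k$,
then
\begin{equation}\label{eq:transport}
|\tau(\rho\,\Ll_x(a))|\le
C_k\Big(\sqrt{\ep_x(\rho)|\log\delta|}\;\Gamma_x(a,\rho)+M^2\sqrt\delta\Big).
\end{equation}
\end{corollary}

\begin{proof}
Since $|\cosh2\pi z|^2=\sinh^22\pi t+\cos^22\pi u$, we have
\begin{equation}\label{eq:weights}
g(z)\ge\frac{\cos2\pi u}{\cosh2\pi t},\qquad
\frac1{g(z)|\cosh2\pi z|^2}=\frac1{\cosh2\pi t\,\cos2\pi u}.
\end{equation}
Start from $\|\fw-\bw\|_2\le\int\|\partial_ur\|_2\,du$ for (\ref{eq:imb}),
and from (\ref{eq:bilinear}) for (\ref{eq:transport}). On the region
$|u|\le1/4-\delta$ apply the Schwarz inequality with weight $g$. This gives
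the first terms, because the integral of $1/\cos2\pi u$ over this interval is
$O(|\log\delta|)$. On the rest of the strip use the norm bounds, together
with
$\int\jb{t}^{2k}|\cosh2\pi z|^{-1}dt\le C_k(1+|\log\cos2\pi u|)$.
\end{proof}

\section{Invariant states are KMS states}\label{s:main}

Put $d'=\min(d,2)$ and write $x=(x',x'')\in\Z^{d'}\times\Z^{d-d'}$. We make
the following assumption, which is void when $d\le2$.

\smallskip
\noindent{\bf(TI)} {\it The families $(\Phi_x)$ and $(L_{x,j})$ are covariant
under the translations $(0,x'')$, and only states invariant under these
translations are considered.}

\begin{theorem}\label{th:main}
Let $\Ll$ be the generator of a Gibbs sampler on $\Z^d$, and assume
{\rm(TI)}.
\begin{itemize}
\item[(a)] A state is invariant if and only if it is a KMS state. Every
periodic orbit is constant.
\item[(b)] For every weakly$^*$ open set $\mathcal U\supset\mathcal K$,
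\[
\lim_{T\to\infty}\ \sup_{(\omega_t)}\ \frac1T\,
\big|\{t\in[0,T]:\omega_t\notin\mathcal U\}\big|=0,
\]
where the supremum runs over all orbits.
\item[(c)] If {\rm(TI)} is assumed for all translations of $\Z^d$, then
{\rm(a)} and {\rm(b)} also hold for $\Ll+\mi\kappa[H,\cdot\,]$, for every
real $\kappa$.
\end{itemize}
\end{theorem}

We first derive an entropy balance in a box, then bound the boundary terms,
and finally compare boxes of different sizes. From now on $C$ denotes
constants that depend on $H$ and on the generator, but not on states, sites
or boxes.

Let $\E_y$ be the normalised partial trace at the site $y$. It is the average
of the conjugations by the $q^2$ Weyl unitaries of that site. Put
$o_y(a)=\|a-\E_ya\|$. A \emph{noise} is a map
\[
\M=\prod_y\big((1-m_y)I+m_y\E_y\big),
\]
with $m_y\in[0,1]$ and $m_y=1$ outside a finite set. Noises are commuting
contractions, symmetric with respect to $\tau$. On any finite region,
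$\M(a)=\mathbf E[UaU^*]=\mathbf E[U^*aU]$ for a random product unitary
$U=\bigotimes U_y$ such that $U_y\ne1$ has probability at most $m_y$.

Fix $P=100(d+1)$. For a finite box $Q$ let $\N_Q$ be the noise with
parameters
\[
p_y=\jb{\dist(y,Q^c)}^{-P}.
\]
Given a state $\omega$, define $\rho_Q\in\A_Q$ by
$\tau(\rho_Qa)=\omega(\N_Qa)$. It is a density, because
$\rho_Q\ge\prod_yp_y$. Let $H_Q$ be the sum of the $\Phi_x$ with
$\Lambda_{x,R}\subset Q$, and put
\[
K_Q=\log\rho_Q+H_Q,\qquad \ep_x(Q)=\ep_x(\rho_Q),\qquad
F_x(Q)=-\omega(\Ll_x\N_QK_Q).
\]
These are continuous functions of $\omega$. The distance of $x$ from the
boundary is measured by
\[
s=s_Q(x)=1+\dist(x,Q^c)+\dist(x,Q).
\]
A local element $a$ is \emph{$Q$-regular} if $o_y(a)\le C\,\dist(y,Q^c)$ for
all $y$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:loc}
Let $\mathcal D$ be one of the maps $\Ll_x$, $[\Phi_x,\cdot\,]$,
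$[V_{x,j}(z),\cdot\,]$, $[[H,V_{x,j}(z)],\cdot\,]$. In the last two cases the
bounds in {\rm(i)} and {\rm(ii)} are to be multiplied by $\jb{t}^C$. Let $a$
be $Q$-regular and let $\M$ be a noise with $m_y\le p_y$ for all $y$.
\begin{itemize}
\item[(i)] If $x\notin Q$, then $\|\mathcal Da\|\le Cs^{-P}$.
\item[(ii)] If $x\in Q$, then
\[
\|\mathcal Da\|\le Cs,\quad
\|\mathcal D\M a-\M\mathcal Da\|\le Cs^{1-P},\quad
\|\mathcal D(H-H_Q)\|\le Cs^{-P}.
\]
\item[(iii)] The elements $\log\rho_Q$, $K_Q$ and their images under any
noise are $Q$-regular. If $x\in Q$, then
$\|[\log\rho_Q,[\log\rho_Q,V_{x,j}(z)]]\|\le Cs^2\jb{t}^C$.
\end{itemize}
\end{lemma}

Since $\ep_x(Q)=-\omega(\N_Q\Ll_x(\log\rho_Q+H))$, the lemma gives
\begin{equation}\label{eq:F}
\begin{array}{ll}
|F_x(Q)-\ep_x(Q)|\le Cs^{1-P},\quad |F_x(Q)|+\ep_x(Q)\le Cs
&\quad(x\in Q),\\[3pt]
|F_x(Q)|\le Cs^{-P}&\quad(x\notin Q).
\end{array}
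\end{equation}
Along any orbit, the free energy $\tau(\rho_QK_Q)$ of the box obeys the
balance equation
\begin{equation}\label{eq:balance}
\frac{d}{dt}\,\tau(\rho_QK_Q)=\tau(\dot\rho_QK_Q)=-\sum_xF_x(Q).
\end{equation}

If $Q\subset Q'$, the parameters of $\N_{Q'}$ do not exceed those of $\N_Q$.
Hence there is a noise $\M$, with $m_y\le\jb{\dist(y,Q^c)}^{-P}$, such that
\begin{equation}\label{eq:M}
\N_Q=\N_{Q'}\M,\qquad \rho_Q=\M\rho_{Q'} .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $Q\subset Q'$, where $Q'$ has diameter at most $n^5$. If $x\in Q$ and
$s_Q(x)\ge n$, then $\ep_x(Q)\le\ep_x(Q')+Cn^{-4}$.
\end{lemma}

\begin{proof}
The parameters of $\M$ satisfy $m_y\le n^{-P}\jb{x-y}^P$. Thus
$\sum_ym_yo_y(b)\le Cn^{-P}$ for $b=L_{x,j}$ and for $b=\Ll_x(H)$. Since
$\|\M b-b\|\le\sum_ym_yo_y(b)$, the energy terms in (\ref{eq:split}) for
$\rho_Q$ and $\rho_{Q'}$ differ by at most $Cn^{-P}$. By convexity of $S_L$,
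\[
S_L(\rho_Q)\le\mathbf E\,S_{U^*LU}(\rho_{Q'})
\le S_L(\rho_{Q'})+C\|\log\rho_{Q'}\|\ \mathbf E\|U^*LU-L\| .
\]
The last expectation is at most $2\sum_ym_yo_y(L)\le Cn^{-P}$. Finally
$\|\log\rho_{Q'}\|\le Cn^{5(d+1)}$, because $\rho_{Q'}$ lies between the
product of the parameters of $\N_{Q'}$ and $q^{|Q'|}$.
\end{proof}

The weight $g$ vanishes on the boundary of the strip, away from its poles,
whereas $\Gamma_x$ involves all lines $u=\mathrm{const}$. The noise allows us
to pass from one to the other with a polynomial loss.

\begin{lemma}\label{lem:pointwise}
Let $x\in Q$ and $K=\log\rho_Q+H$. Then
\[
\Gamma_x(K,\rho_Q)\le Cs^{6/5}\,\ep_x(Q)^{1/5}.
\]
\end{lemma}

\begin{proof}
Fix $j$ and put $N(z)=\|\partial_ur(z)\|_2$, computed for $\rho_Q$, and
$e_j=\int_\Sigma gN^2$. By (\ref{eq:velocity}), the derivatives of
$\partial_ur$ in $t$ and $u$ are bounded in $L^2$ by a sum of norms of
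\[
[\log\rho_Q,[\log\rho_Q,V]],\qquad[\log\rho_Q,[H,V]],\qquad[H,[H,V]].
\]
By Lemma \ref{lem:loc}, a number $A=Cs^2\jb{t}^C$ therefore bounds both $N$
and its Lipschitz constant on the points of $\Sigma$ within distance $1$ of
$z$.

Put $\varrho=N(z)/(8A)\le1/8$. The disc of centre $z$ and radius $\varrho$
contains a square of side $\varrho/4$ which lies in $\Sigma$, at distance at
least $\varrho/4$ from its boundary. On this square $N\ge N(z)/2$, and
$g\ge C^{-1}\varrho\,e^{-2\pi|t|}$ by (\ref{eq:weights}). Hence
$e_j\ge C^{-1}N(z)^5A^{-3}e^{-2\pi|t|}$, that is,
\[
N(z)^2\le Cs^{12/5}\jb{t}^Ce^{4\pi|t|/5}\,e_j^{2/5}.
\]
Divide by $\cosh2\pi t$ and integrate in $t$ and $j$. The claim follows from
Jensen's inequality and (\ref{eq:ep}).
\end{proof}

We can now bound the flux at a site near the boundary of $Q$ by the entropy
production at the same site, computed in a larger box.

\begin{proposition}\label{prop:flux}
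Let $n\ge2$ and $Q\subset Q'$, where $Q'$ has diameter at most $n^5$. Let
$x\in Q'$ with $s_{Q'}(x)\ge n$, and put
\[
s=s_Q(x),\qquad \eta=\sqrt{\ep_x(Q')\log n}+n^{-10}.
\]
Then
\begin{equation}\label{eq:flux}
|F_x(Q)|\le C\big(\eta\,s^{-2}+\eta^{6/5}s^2+n^{-10}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\M$ be as in (\ref{eq:M}) and put $a=\M K_Q$. This element is
$Q$-regular, hence also $Q'$-regular. Lemma \ref{lem:loc} (ii), applied to
$Q'$, gives
\[
F_x(Q)=-\omega(\Ll_x\N_{Q'}a)=-\tau(\rho_{Q'}\Ll_xa)+O(n^{1-P}).
\]
By the same lemma, (\ref{eq:transport}) applies to $\rho_{Q'}$ and $a$ with
$M=Cn^5$. Choosing $\delta=n^{-40}$ we find
\begin{equation}\label{eq:flux0}
|F_x(Q)|\le C\big(\eta\,\Gamma_x(a,\rho_{Q'})+n^{-10}\big).
\end{equation}
If $x\notin Q$, then $\Gamma_x(a,\rho_{Q'})\le Cs^{-P}$ and we are done.

Let $x\in Q$. We use (\ref{eq:flux0}) twice. First, the crude bound
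$\Gamma_x(a,\rho_{Q'})\le Cs$ and (\ref{eq:F}) show that
\begin{equation}\label{eq:crude}
\ep_x(Q)\le C(\eta s+s^{1-P}).
\end{equation}
Next, convexity of the squared norm and Lieb's theorem give
\[
\|\M X\|^2_{\rho_{Q'},u}\le\mathbf E\,\|U^*XU\|^2_{\rho_{Q'},u}
=\mathbf E\,\|X\|^2_{U\rho_{Q'}U^*,u}\le\|X\|^2_{\rho_Q,u}
\]
for local $X$, and so for all $X\in\A$. With $K=\log\rho_Q+H$, Lemma
\ref{lem:loc} (ii) shows that $[a,V(z)]$ differs from $\M[K,V(z)]$ by at most
$Cs^{1-P}\jb{t}^C$ in norm. Therefore, by Lemma \ref{lem:pointwise} and
(\ref{eq:crude}),
\[
\Gamma_x(a,\rho_{Q'})\le\Gamma_x(K,\rho_Q)+Cs^{1-P}
\le C\big(s^{7/5}\eta^{1/5}+s^{(7-P)/5}\big).
\]
Inserting this in (\ref{eq:flux0}) proves (\ref{eq:flux}).
\end{proof}

Let $\Pi$ be a probability measure on the compact metrisable set of states
allowed by (TI). A bar denotes the average with respect to $\Pi$. For the
statement about invariant states, one may think of $\Pi$ as a point mass. Put
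\[
Q(m,m')=\{x:|x'|\le m,\ |x''|\le m'\},\qquad Q_n=Q(2n,n^4).
\]

\begin{proposition}\label{prop:scales}
Suppose that $\sum_x\overline{F_x(Q)}=0$ for every box $Q$. Then, for every
$x$, we have $\epbar_x(Q_n)\le C/n$ for all sufficiently large $n$ of the
form $6^k$.
\end{proposition}

\begin{proof}
Let $n$ be large and define
\[
E(n)=\sum_{|x'|\le n}\epbar_{(x',0)}(Q_n),\qquad
\Delta(n)=\sum_{n<|x'|\le6n}\epbar_{(x',0)}(Q_{6n}).
\]
Each sum has at most $Cn^2$ terms. By (\ref{eq:F}) and Lemma \ref{lem:mono},
\begin{equation}\label{eq:growth}
E(n)\le Cn^3,\qquad E(6n)\ge E(n)+\Delta(n)-C/n .
\end{equation}
We claim that
\begin{equation}\label{eq:cacc}
E(n)\le C\Big((\Delta(n)\log n)^{1/2}+(\Delta(n)\log n)^{3/5}+1/n\Big).
\end{equation}

Put $\nu=n^{4(d-d')}$ and $w=n^{1/15}$, and let $Q=Q(m,2n^4)$ with
$3n\le m<4n$. If $|x'|\le n$ and $|x''|\le n^4$, then
$Q_n+(0,x'')\subset Q$. So (TI) and Lemma \ref{lem:mono} give
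$\ep_{(x',0)}(Q_n)\le\ep_x(Q)+Cn^{-4}$. At all the other sites of $Q$ we have
$\ep_x(Q)\ge0$. The errors in (\ref{eq:F}), summed over all sites with $s>w$,
are at most $C|Q|w^{d+1-P}\le C\nu/n$. Hence the hypothesis implies
\begin{equation}\label{eq:layer}
E(n)\le\frac1\nu\sum_{x:\,s_Q(x)\le w}\overline{|F_x(Q)|}+\frac Cn .
\end{equation}
When $d\ge3$, at most $Cn^2w\,\nu n^{-4}$ sites in this sum have
$|x''|>2n^4-w$. Each contributes at most $Cw$, so they can be absorbed in the
term $C/n$.

The remaining sites satisfy $2n<|x'|\le5n$. For such a site, $s_Q(x)$ equals
$2+m-|x'|$ or $1+|x'|-m$, so each value of $s$ occurs for at most two values
of $m$. Apply Proposition \ref{prop:flux} with $Q'=Q_{6n}+(0,x'')$. By (TI),
\[
\eta=\eta_{x'}=\sqrt{\ep_{(x',0)}(Q_{6n})\log n}+n^{-10}
\]
depends neither on $x''$ nor on $m$. Averaging (\ref{eq:layer}) over the $n$
values of $m$ we obtain
\[
E(n)\le\frac Cn\sum_{2n<|x'|\le5n}
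\Big(\overline{\eta_{x'}}+w^3\,\overline{\eta_{x'}^{6/5}}\Big)+\frac Cn .
\]
Let $Z=\sum\overline{\eta_{x'}^2}\le2\Delta(n)\log n+Cn^{-18}$. By H\"older's
inequality, $\sum\overline{\eta_{x'}}\le CnZ^{1/2}$ and
$\sum\overline{\eta_{x'}^{6/5}}\le Cn^{4/5}Z^{3/5}$. Since $w^3=n^{1/5}$, this
proves (\ref{eq:cacc}).

Put $\Delta_k=\Delta(6^k)$ and $a_k=E(6^k)-C_16^{-k}$. If $C_1$ is large
enough, then (\ref{eq:growth}) and (\ref{eq:cacc}) give, for all large $k$,
\[
a_{k+1}\ge a_k+\Delta_k,\qquad
a_k\le C\big((k\Delta_k)^{1/2}+(k\Delta_k)^{3/5}\big).
\]
Suppose that one of these $a_k$ is positive. From then on the sequence is
increasing, and $k\Delta_k\ge c\,a_k^{5/3}$ for some $c>0$. Thus
$b_k=a_k^{2/3}$ satisfies
\[
b_{k+1}\ge b_k\,(1+c\,b_k/k)^{2/3}.
\]
If $b_k/k$ is bounded, then $1/b_k-1/b_{k+1}\ge c'/k$ with $c'>0$. This is
impossible because $\sum1/k$ diverges. If $b_k/k$ is unbounded, then
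$b_{k+1}/(k+1)\ge(b_k/k)^{4/3}$ as soon as $b_k/k$ is large enough. The
growth is then doubly exponential, contrary to $a_k\le C6^{3k}$. We conclude
that $E(n)\le C_1/n$ for all large $n=6^k$.

Finally, for fixed $x$ and large $n$ we have $Q_n\subset Q_{6n}+(0,x'')$.
Lemma \ref{lem:mono} and (TI) give $\epbar_x(Q_n)\le E(6n)+Cn^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(b) Take any sequence of orbits and times $T_l\to\infty$. Let $\Pi$ be a
limit point of their normalised occupation measures on $[0,T_l]$. For a fixed
box $Q$, the function $\tau(\rho_QK_Q)$ of the state is bounded and
$\sum_xF_x(Q)$ is continuous. Integrating (\ref{eq:balance}) over $[0,T_l]$
and dividing by $T_l$, we see that $\Pi$ satisfies the hypothesis of
Proposition \ref{prop:scales}.

Apply (\ref{eq:imb}) with $M=Cn$ and $\delta=n^{-2}$. For fixed $x$ and large
$n=6^k$ it gives
\[
\overline{\beta_x(\rho_{Q_n})}\le C\sqrt{n^{-1}\log n},
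\]
which is summable in $k$. Hence, for $\Pi$-almost every $\omega$, the
imbalances of $\rho_{Q_n}$ tend to zero at all sites. Moreover
$\tau(\rho_{Q_n}\,\cdot\,)\to\omega$, because the noise at each fixed site
tends to zero. By Proposition \ref{prop:kms}, $\Pi(\mathcal K)=1$. The
complement of $\mathcal U$ is closed and $\Pi$-null, so (b) follows from the
portmanteau theorem.

(a) Suppose that a constant or periodic orbit contains a state outside the
closed set $\mathcal K$. Then it spends a positive fraction of its time in a
closed set disjoint from $\mathcal K$, which contradicts (b). So the orbit
lies in $\mathcal K$, and Lemma \ref{lem:cosh} shows that it is constant. The
same lemma shows that KMS states are invariant.

(c) In this part let $Q_n$ be the cube $\{|x|\le2n\}$, and take $Q=Q_{2n}$.
The right-hand side of (\ref{eq:balance}) acquires the term
$\mi\kappa\sum_x\omega([\Phi_x,\N_QK_Q])$. The $\Phi_x$ that do not occur in
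$H_Q$ contribute $O(n^{d-1})$. For the others, Lemma \ref{lem:loc} (ii) lets
us move $\N_Q$ outside the commutator with a total error $O(n^{d-1})$. What
remains is a multiple of
\[
\tau\big(\rho_Q[H_Q,\log\rho_Q+H_Q]\big)=0 .
\]
With $\Pi$ as in (b), the estimates (\ref{eq:F}) now give
$\sum_{x\in Q}\epbar_x(Q)\le Cn^{d-1}$. For $|x|\le2n$ we have
$x+Q_n\subset Q$, so Lemma \ref{lem:mono} and translation invariance yield
$\epbar_0(Q_n)\le C/n$. For fixed $x$ and large $n$ we have
$Q_n\subset x+Q_{2n}$, and therefore also $\epbar_x(Q_n)\le C/n$. The proof
ends as before, since KMS states are $\alpha$-invariant.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $d\le2$. A Gibbs sampler has a unique invariant state if and only if $H$
has a unique KMS state $\varphi$. In this case, for every $a\in\A$,
\[
\frac1T\int_0^T|\omega_t(a)-\varphi(a)|\,dt\longrightarrow0
\qquad(T\to\infty)
\]
uniformly over all orbits.
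\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} (a), and (b) with
$\mathcal U=\{\omega:|\omega(a)-\varphi(a)|<\varepsilon\}$.
\end{proof}

\begin{remark}
Let $d\le2$. In the proof of (b), the $l$-th orbit may belong to another
generator $\Ll^{(l)}$, provided that $\Ll^{(l)}(a)\to\Ll(a)$ for every local
$a$. Indeed, $\N_QK_Q$ ranges over a bounded subset of the finite dimensional
space $\A_Q$. So the time needed by finite volume approximations to reach a
given local accuracy, in the averaged sense above, stays bounded as the
volume grows.
\end{remark}

\section{Examples}\label{s:ex}

In the first two examples $H$ is arbitrary, and $A$ runs over a fixed basis
of self-adjoint matrices placed at the site $x$.

\subsection{Finitely many jumps per site}

Let $c>0$ and put
\[
V(z)=\int e^{-c(t'-z)^2}\alpha_{t'}(A)\,dt',\qquad L=V(\mi/4).
\]
This is a sampler of the kind considered in \cite{Park,DLL}. Property (DB) is
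immediate and (QL) follows from (\ref{eq:LR}). The Fourier transform of a
Gaussian has no zeros, so by Wiener's theorem its translates span a dense
subspace of $L^1(\mathbb R)$. Thus $A$ lies in the closed span of the
$\alpha_t(L)$, and (IR) holds.

Some irreducibility is indispensable. If $H=\sum_x\sigma^3_x$ and the only
jump at $x$ is $\sigma^3_x$, then (QL) and (DB) hold, but every diagonal
state is invariant.

\subsection{The sampler of Chen, Kastoryano and Gily\'en}

Let $\gamma$ be bounded, continuous and strictly positive, with
$\gamma(-\lambda)=e^\lambda\gamma(\lambda)$. The jumps of \cite{CKG} are
\[
M_\lambda=\gamma(\lambda)^{1/2}\int
e^{-\mi(\lambda-c/2)t-ct^2}\alpha_t(A)\,dt,\qquad\lambda\in\mathbb R,
\]
integrated against Lebesgue measure, and the coherent term is the one in
(\ref{eq:gen}). Both the Gaussian weight and the Metropolis weight
$\min(1,e^{-\lambda})$ are of this form.

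Replacing $t$ by $t-\mi/2$ in the scalar factor shows that
$\alpha_{\mi/2}(M_\lambda^*)=M_{-\lambda}$. Hence the operators
\[
(M_\lambda+M_{-\lambda})/\sqrt2,\qquad
\mi(M_\lambda-M_{-\lambda})/\sqrt2,\qquad\lambda>0,
\]
satisfy (DB) and define the same generator. One integration by parts and
(\ref{eq:LR}) give $\|M_\lambda\|_{x,k}\le C_k\jb{\lambda}^{-1}$. So (QL)
holds after we multiply the jumps by a constant times $\jb{\lambda}$ and use
a probability measure proportional to $\jb{\lambda}^{-2}d\lambda$. Property
(IR) follows as in the previous example.

\subsection{Chains and the planar Heisenberg model}

For $d=1$ the KMS state is unique at every temperature \cite{Araki}, so
Corollary \ref{cor:unique} applies to every Gibbs sampler. For the isotropic
Heisenberg model on $\Z^2$, all KMS states are invariant under spin rotations
\cite{FP}. By Theorem \ref{th:main}, so are all invariant states of any Gibbs
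sampler for this model, even if its jump operators are not rotation
covariant.

\section{Conclusions and outlook}

In one and two dimensions, detailed balance and irreducibility leave no room
for non equilibrium invariant states of a quantum spin system. The free
energy that can enter a large box is too small to maintain a positive entropy
production inside it, so the forward and backward two-point vectors must
agree at every site.

Three questions are left untouched. Convergence to $\mathcal K$ is proved in
time average, and we do not exclude rare excursions. The drift
$\mi\kappa[H,\cdot\,]$ is treated only for translation invariant states,
since we have no analogue of Proposition \ref{prop:flux} for the flux it
carries. Finally, we make no claim for $d\ge3$ without (TI). For the
classical nearest neighbour Ising model, this is Problem IV.7.1 of
\cite{Liggett}.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
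Write $\Lambda_r=\Lambda_{x,r}$ and $\E_X=\prod_{y\in X}\E_y$, so that
$\|a-\E_Xa\|\le\sum_{y\in X}o_y(a)$. Apply $\mathbb P_{x,r}$ to the operators
defining $\mathcal D$ and telescope in $r$. By (QL) and (\ref{eq:Vloc}) we
obtain $\mathcal D=\sum_{r\ge0}\mathcal D_r$, with
$\|\mathcal D_r\|\le C_k\jb{r}^{-k}$ for every $k$, up to a power of $\jb{t}$
in the last two cases. Moreover $\mathcal D_r\E_{\Lambda_r}=0$, and
$\mathcal D_r$ commutes with $\E_y$ for $y\notin\Lambda_r$. Hence
\begin{equation}\label{eq:A1}
\|\mathcal Da\|\le C_k\sum_r\jb{r}^{-k}\sum_{y\in\Lambda_r}o_y(a).
\end{equation}
The commutator $[\mathcal D_r,\M]$ also vanishes on the range of
$\E_{\Lambda_r}$. The factor of $\M$ acting in $\Lambda_r$ is within
$2\sum_{y\in\Lambda_r}m_y$ of the identity, and the other factor commutes
with $\mathcal D_r$. Thus
\begin{equation}\label{eq:A2}
\|[\mathcal D,\M]a\|\le C_k\sum_r\jb{r}^{-k}
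\Big(\sum_{y\in\Lambda_r}m_y\Big)\Big(\sum_{y\in\Lambda_r}o_y(a)\Big).
\end{equation}

If $x\notin Q$, only $r\ge s-1$ contributes to (\ref{eq:A1}), and
$o_y(a)\le Cr$ on $\Lambda_r$. This gives (i). If $x\in Q$, then
$o_y(a)\le Cs\jb{r}$ and $m_y\le s^{-P}\jb{r}^P$ on $\Lambda_r$, which gives
the first two bounds in (ii). For the third, $\mathcal D_r(H-H_Q)$ vanishes
unless $r\ge s-1-2R$, and it involves at most $C\jb{r}^d$ terms $\Phi_y$.

For (iii) write $\rho=\rho_Q$. The noise at $y$ and the Weyl average give
$p_y\E_y\rho\le\rho\le q^2\E_y\rho$. By iteration, for every finite non empty
$X$,
\begin{equation}\label{eq:A3}
e^{-\ell}\,\E_X\rho\le\rho\le e^{\ell}\,\E_X\rho,\qquad
\ell=\sum_{y\in X}\log(q^2/p_y)\ge1 .
\end{equation}
Operator monotonicity of the logarithm yields
$\|\log\rho-\log\E_y\rho\|\le\log(q^2/p_y)$. So
$o_y(\log\rho)\le C\,\dist(y,Q^c)$ for $y\in Q$, while $o_y(\log\rho)=0$ for
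$y\notin Q$. Clearly $H_Q$ is $Q$-regular, and noises do not increase $o_y$.

It remains to bound the double commutator. Let $b\in\A_X$ and
$\tilde\rho=\E_X\rho$, which commutes with $b$. By (\ref{eq:A3}) and operator
monotonicity of powers, $\rho^\theta\tilde\rho^{-\theta}$ and its inverse
have norm at most $e^{\ell|\theta|}$ for real $|\theta|\le1/2$. Therefore
\[
\|\rho^\zeta b\rho^{-\zeta}\|\le e^{2\ell|\mathrm{Re}\,\zeta|}\|b\|,
\qquad|\mathrm{Re}\,\zeta|\le1/2 .
\]
Cauchy's estimate on the circle $|\zeta|=1/(2\ell)$ gives
$\|[\log\rho,[\log\rho,b]]\|\le C\ell^2\|b\|$. For $X=\Lambda_r$ we have
$\ell\le Cs\jb{r}^{d+1}$. Telescoping $V(z)$ in $r$ and using
(\ref{eq:Vloc}) completes the proof.
\end{proof}

\end{document}
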